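\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\M}{{\mathcal M}^{\mathrm{eff}}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\id}{\mathrm{id}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cone}{cone}

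\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Direct images of effective motivic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Arapura's categories of motivic sheaves have derived direct images along all morphisms of varieties, for any noetherian coefficient ring, and that this holds before the Lefschetz motive is inverted. In particular, every Leray spectral sequence with coefficients in an effective motivic sheaf is a spectral sequence of effective motivic sheaves.
\end{abstract}

\maketitle

Fix a subfield $k\subset\C$ and a commutative noetherian ring $R$. Arapura \cite{A3} attaches to a $k$-variety $S$ an abelian category $\M(S)$ of effective motivic sheaves. It is generated by motives $h^q_S(X,Y)$ of pairs over $S$, and it has a faithful exact Betti realization $R_B$ in constructible sheaves of $R$-modules. Inverting the Lefschetz twist $\LL$ gives a category $\cM(S)$. His main theorem \cite[thm 7.1]{A3} concerns the map from a quasiprojective $S$ to a point. It lifts $H^*(S,-)$ to a $\delta$-functor on motivic sheaves, and it lifts the Leray spectral sequence of a ``controlled'' pair over $S$. It grew out of \cite{A1} and \cite{A2}; the latter also treats projective morphisms, for a variant of $\cM$ with field coefficients.

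Our main result, theorem \ref{thm:main}, is that for \emph{every} morphism $f:X\to S$ of $k$-varieties, the functor $f^*$ has a right adjoint
$$\R f_*:D^b\M(X)\to D^b\M(S)$$
which commutes with $R_B$. Its cohomology functors $R^qf_*$ form a universal $\delta$-functor, which is Arapura's when $X$ is quasiprojective and $S=\Spec k$. For every $g:S\to T$ and every $M\in\M(X)$, there is a spectral sequence
$$E_2^{pq}=R^pg_*R^qf_*M\Rightarrow R^{p+q}(gf)_*M$$
in $\M(T)$ which realizes to the Leray spectral sequence. No properness, quasiprojectivity, control or base change hypothesis is needed. The same statements follow for $\cM$. In the last section we deduce that $\R f_!$ exists for all $f$, and that $f^!$ exists on $D^b\M$ for quasi-finite $f$ and on $D^b\cM$ for all $f$.

Direct images are known for other categories of Nori motivic sheaves. With rational coefficients, Ivorra and Morel \cite{IM} constructed the four operations on their perverse motives. Terenzi \cite{Te} added the tensor structure, and Tubach \cite{Tu} showed that the resulting category is the derived category of its constructible heart; see also \cite{JT}. Ruimy and Tubach \cite{RT} extended the theory, including the Leray spectral sequence, to integral coefficients. They point out that such a formalism remained open for Arapura's categories. In all of these works the Lefschetz motive is invertible from the start. To our knowledge it is open whether $\M(k)\to\cM(k)$ is full, so the effective theorem is not a formal consequence of results about the localized categories, even for $R=\Q$. In another direction, Gorinov and Kosolapov \cite{GoK} extended \cite{A1} to proper morphisms of arbitrary varieties, and announced the nonproper case. We do not settle the fullness question here, and we do not treat tensor products.

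The proof has two parts. In sections \ref{sec:proper} and \ref{sec:eff}, we show that $\M(S)$ can be generated by a stable category which has direct images. Passing from pairs to a triangulated category is the idea of \cite{IM}; the point here is to do so without inverting anything. In section \ref{sec:efface}, we construct a functorial embedding of constructible sheaves into acyclic ind-sheaves, using only direct and inverse images and cones. This combines a construction of Nori \cite{N} with a finite projection argument in the style of Quillen's proof of the Gersten conjecture \cite{Q}.

\section{Motivic maps}

Apart from spectra of valuation rings, schemes are separated and of finite type over $k$. Varieties are reduced schemes, and ``affine'' means affine over $k$. Sheaves are sheaves of $R$-modules for the analytic topology. If $\Sigma$ is a finite partition of $S$ into locally closed $k$-subvarieties, $\Cons(S,\Sigma)$ is the category of sheaves with finitely generated stalks which are locally constant on each part. The union of these categories is $\Cons(S)$, and a local system is an object of $\Cons(S,\{S\})$. Let $D(S)$ be the stable $\infty$-category of bounded complexes with cohomology in $\Cons(S)$. It is preserved by the usual direct and inverse images. Abelian categories, and functors between them, are $R$-linear.

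Given a representation $H:\Delta\to A$ of a quiver in an abelian category, let $\cN(H)$ be the quotient of the free abelian category on $\Delta$ by the kernel of the exact extension of $H$. This is the N${}^+$ construction of \cite{BP}, \cite[\S1]{A3}. Thus $H$ factors through a faithful exact functor $\cN(H)\to A$, and every object of $\cN(H)$ is a subquotient of a finite sum of vertices. The construction takes directed unions of quivers to $2$-colimits \cite[lemma 1.4]{A3}.

Let $\phi:N\to A$ and $\phi':N'\to A'$ be faithful exact functors of abelian categories. A map $\phi M_1\to\phi M_2$ is \emph{motivic} if it comes from a morphism $M_1\to M_2$. A \emph{lift} of $G:A\to A'$ is a functor $\bar G:N\to N'$ with an isomorphism $\phi'\bar G\cong G\phi$.

\begin{lemma}\label{lem:formal}
\-
\begin{enumerate}
\item The inverse of a motivic isomorphism is motivic. A map is motivic if it becomes so after precomposition with a motivic epimorphism, or postcomposition with a motivic monomorphism.
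\item If $N=\cN(H)$ and $G$ is exact, then any representation $h':\Delta\to N'$ with $\phi'h'\cong GH$ extends to an exact lift of $G$.
\item If $N=\cN(H)$ and $G_1,G_2$ are exact functors with given lifts, then a natural transformation $G_1\to G_2$ which is motivic on vertices is motivic on all objects.
\item The functor $\Ind N\to\Ind A$ is faithful and exact. An ind-object whose image lies in $A$ lies in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\phi$ reflects isomorphisms. If $e$ is an epimorphism and $a\circ\phi(e)=\phi(b)$, then $b$ kills $\ker e$ by faithfulness, so $a$ is motivic. With the dual argument, this proves (1). Statement (3) follows by passing to subquotients. For (2), extend $h'$ to the free abelian category. Since $\phi'$ is faithful, the extension kills every object killed by the extension of $H$.

An ind-object is zero if and only if each term is killed by some transition map. This gives the first part of (4). If $M=\varinjlim M_a$ and $\phi M\in A$, then some $\phi M_a\to\phi M$ is onto, and its kernel dies in some $\phi M_b$. The image of $M_a\to M_b$ then maps isomorphically to $M$.
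\end{proof}

\section{Proper objects}\label{sec:proper}

Consider presheaves of spectra on the category $\Sch_S$ of schemes over $S$. Put $[X]=\Sigma^\infty X_+$, and for a subscheme $Y\subset X$ put $[X,Y]=\cone([Y]\to[X])$. Let $\cF(S)$ be the stable subcategory generated by the $[X]$. Call a presheaf \emph{null} if it lies in the localizing subcategory generated by the following objects:
\begin{enumerate}
\item[(a)] $[\emptyset]$, and the total cofibres of Nisnevich squares and of abstract blow up squares;
\item[(b)] the cones of the projections $[\Af^1_X]\to[X]$.
\end{enumerate}
The objects (a) generate the presheaves with zero cdh sheafification. These are exactly the presheaves whose stalks at all henselian valuation rings over $S$ vanish; see \cite{V}, \cite[thms 2.3, 2.6]{GaK} and \cite[thm B, \S2.1]{EHIK}. Let $\cE(S)$ be the Verdier quotient of $\cF(S)$ by its null objects. It is a full subcategory of the quotient of all presheaves by the null ones \cite[thm 2.1]{Ne}. We write $\Map$ for mapping spectra.

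For $f:X\to S$, the functor $f^*[Y]=[Y\times_SX]$ has the left adjoint $f_\sharp[Y]=[Y]$, and both pass to $\cE$. Sending $p:Y\to S$ to $\R p_*R$ defines an exact functor
$$B:\cE(S)^{op}\to D(S),\qquad Bf_\sharp\cong\R f_*B.$$
By adjunction there is a base change map $f^*BA\to Bf^*A$. Call $A$ \emph{admissible} if this is an isomorphism for all $f$. Admissible objects form a stable subcategory. By proper base change, it contains the stable subcategory $\cP(S)$ generated by the proper $S$-schemes.

\begin{lemma}\label{lem:val}
Let $D\subset S$ be closed, with complement $j:U\to S$. Let $P\to S$ be proper, and let $A\in\cE(S)$ satisfy $j^*A=0$. Then $\Map(A,[P_D])\cong\Map(A,[P])$.
\end{lemma}

\begin{proof}
For a presheaf $F$ on $\Sch_U$, define a presheaf on $\Sch_S$ by $j_\flat F(T)=F(T_U)$ if $T_U\ne\emptyset$, and $j_\flat F(T)=0$ otherwise. We claim that $j_\flat$ preserves null presheaves. It preserves colimits, so we need only look at the generators.

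Let $V$ be a henselian valuation ring over $S$. The open set $(\Spec V)_U$ is quasicompact, so it is empty or equal to $\Spec V'$ for a localization $V'$ of $V$. The ring $V'$ is again a henselian valuation ring \cite[cor 4.1.4]{EP}. The stalk of $j_\flat F$ at $V$ is respectively zero or the stalk of $F$ at $V'$. This takes care of (a). For (b), scalar multiplication shows that $j_\flat[\Af^1_X]\to j_\flat[X]$ is an $\Af^1$-homotopy equivalence. This proves the claim.

Therefore $j_\flat$ and the restriction map $\eta:\id\to j_\flat j^*$ pass to the quotients by null presheaves. Let $G=[P,P_D]$. Then $\eta_G$ is an isomorphism on stalks. Indeed, if $(\Spec V)_U$ is empty, then $P_D(V)=P(V)$, and both stalks vanish. Otherwise $P_D(V)=P_D(V')=\emptyset$, and $P(V)=P(V')$ by the valuative criterion. So $\eta_G$ is invertible in the quotient. For any $a:\Sigma^nA\to G$, the map $\eta_Ga$ factors through $j_\flat j^*\Sigma^nA=0$. Hence $\Map(A,G)=0$.
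\end{proof}

Let $\cZ(S)\subset\cE(S)$ consist of the objects $A$ with $BA=0$ and $\Map(A,P)=0$ for all $P\in\cP(S)$. It is a stable subcategory. Since $f^*$ preserves $\cP$, the functor $f_\sharp$ preserves $\cZ$.

Let $D$ be a smooth divisor on a smooth variety $X$. Let $Q$ be the blow up of $X\times\Af^1$ along $D\times0$, let $E$ be the exceptional divisor, and let $\tilde D$ be the strict transform of $D\times\Af^1$. Then $E$ is a $\mathbb P^1$-bundle over $D$, with the section $E\cap\tilde D\cong D$. The inclusions of $X\times1$ and $E$ give maps in $\cE(X)$
\begin{equation}\label{eq:def}
[X,X-D]\longrightarrow[Q,Q-\tilde D]\longleftarrow[E,E-D].
\end{equation}
The purity theorem of Morel and Voevodsky \cite[\S3, prop 2.24]{MV} implies that these become isomorphisms after applying $q_\sharp$, whenever $q:X\to T$ and $q|_D$ are both smooth.

\begin{lemma}\label{lem:purity}
The cones of both maps in \eqref{eq:def} lie in $\cZ(X)$.
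\end{lemma}

\begin{proof}
Let $A$ be either cone. It vanishes over $X-D$. Suppose first that there is a smooth retraction $q:X\to D$, so that $q_\sharp A=0$. If $P\to X$ is proper, then $P$ and $X\times_DP_D$ are proper $X$-schemes with the same restriction to $D$. Using lemma \ref{lem:val} twice, we get
$$\Map(A,[P])\cong\Map(A,q^*[P_D])\cong\Map(q_\sharp A,[P_D])=0.$$
Also $BA$ is supported on $D$ and $\R q_*BA=0$, so $BA=0$.

In general, the formation of $A$ commutes with \'etale pullback. Given a finite open cover of $X$, the object $A$ is a finite colimit of objects $u_\sharp u^*A$, where $u$ runs over the inclusions of the intersections. So we can assume that there is an \'etale map $X\to\Af^n$ under which $D$ is the preimage of $\Af^{n-1}$. Let $X'$ be obtained from $X\times_{\Af^n}(D\times\Af^1)$ by removing the complement of the diagonal in $D\times_{\Af^{n-1}}D$. The projection $e:X'\to X$ is \'etale and is an isomorphism over $D$, so $A\cong e_\sharp e^*A$ by Nisnevich excision. Since $X'$ retracts smoothly onto $D$, the first case applies to $e^*A$.
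\end{proof}

The next statement is an effective counterpart of the fact that, once the Tate twist is inverted, constructible motives are generated by twists of motives of proper schemes \cite[\S2.2]{Ay}.

\begin{prop}\label{prop:rho}
The inclusion $\cP(S)\subset\cE(S)$ has a left adjoint $\rho$, and $B$ takes the unit $A\to\rho A$ to an isomorphism.
\end{prop}

\begin{proof}
Let $\cE'$ consist of the objects which admit a map to an object of $\cP(S)$ with fibre in $\cZ(S)$. Since $\Map(\cZ(S),\cP(S))=0$, this is a stable subcategory containing $\cP(S)$ and $\cZ(S)$. It suffices to show that it contains every $[Y]$.

By Nagata compactification, resolution of singularities, blow up squares and induction on dimension, it is enough to treat $Y=\bar X-(D_1\cup\dots\cup D_r)$. Here $\bar X$ is smooth over $k$ and proper over $S$, and the $D_i$ are smooth divisors meeting transversally. We use induction on $r$, for all $\bar X$ at once. The case $r=0$ is clear. Put $X=\bar X-(D_1\cup\dots\cup D_{r-1})$ and $D=X\cap D_r$. In the notation of \eqref{eq:def}, the objects $[X]$, $[D]$ and $[E]$ lie in $\cE'$ by induction. So does $[E-D]\cong[D]$. Lemma \ref{lem:purity}, pushed forward to $S$, now gives $[X,X-D]\in\cE'$. Hence $[Y]=[X-D]\in\cE'$.
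\end{proof}

Put $\cT(S)=\cP(S)^{op}$, so that $B:\cT(S)\to D(S)$ is covariant. Setting $f_+=\rho f_\sharp$, we obtain:

\begin{cor}\label{cor:T}
For any $f:X\to S$, the functor $f^*:\cT(S)\to\cT(X)$ has a right adjoint $f_+$. There are isomorphisms $Bf^*\cong f^*B$ and $Bf_+\cong\R f_*B$, compatible with composition, units and counits.
\end{cor}

\section{Effective motivic sheaves}\label{sec:eff}

In \cite[\S2]{A3}, an admissible pair consists of a quasiprojective morphism $X\to S$ and a closed subvariety $Y\subset X$ such that, in our notation, $[X,Y]$ is admissible. The quiver $\Delta(S)$ has a vertex $(X,Y,n)$ for each such pair and each $n\ge0$. Its edges come from maps of pairs and from boundary maps of triples. The category $\M(S)$ is the N${}^+$ construction for the representation
$$(X,Y,n)\mapsto H^n_S(X,Y)=\cH^nB[X,Y]$$
of $\Delta(S)^{op}$, and $h^n_S(X,Y)$ is the image of the vertex. We use this definition for disconnected $S$ as well. As with the convention of \cite{A3}, it gives the product of the categories of the components. Nilpotents will be ignored when forming vertices. Note that an affine scheme over $S$ is closed in some $\Af^N_S$, and so is quasiprojective over $S$.

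We want to replace $\Delta(S)$ by $\cT(S)$. Let $\cG$ be the $\infty$-category of presheaves of spaces on $\Sch_S$ generated by the representables under finite colimits. For $A\in\cG$, put $[A]=\Sigma^\infty A_+\in\cE(S)$. A map in $\cG$ is a \emph{weak equivalence} if it becomes invertible in $\cE(S)$. A map of $S$-schemes is \emph{acyclic} if all of its base changes are weak equivalences.

By a \emph{diagram} $(I,X)$, we mean a functor $X:I\to\Sch_S$ on a finite poset. A map $(I,X)\to(J,Y)$ is a monotone map $u:I\to J$ with a transformation $X\to Yu$. Let $|I,X|\in\cG$ be the homotopy colimit. A \emph{model} of $(I,X)$ is a termwise acyclic map $X'\to X$ such that $X'$ has an affine colimit $Z$ in $\Sch_S$, and $|I,X'|\to Z$ is a weak equivalence. For a single scheme, the following construction is essentially that of Gorinov and Kosolapov \cite{GoK}.

\begin{lemma}\label{lem:model}
Every diagram has a model.
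\end{lemma}

\begin{proof}
Suppose first that all the $X_i$ are affine. We construct $X'_i=X_i\times\Af^{N_i}$ with the following properties. For each downward closed $J\subset I$, the colimit $Z_J$ of $X'|_J$ exists and is affine, and $|J,X'|\to Z_J$ is a weak equivalence. Moreover, the maps between the $Z_J$ are closed immersions.

Let $i\in I$ be maximal, and suppose that this is done on $I-\{i\}$. The scheme $L=Z_{\{l<i\}}$ maps to $X_i$. An embedding $L\subset\Af^{N_i}$ gives a closed immersion $L\to X'_i$. For $J\ni i$, put
$$Z_J=Z_{J-\{i\}}\cup_LX'_i.$$
This union is affine of finite type, and it is a pushout in schemes \cite[thms 3.4, 3.5]{Sc}. It is a closed cover, and so gives an abstract blow up square. Since $|J,X'|$ is the corresponding homotopy pushout, the induction goes through.

Apply this to the diagram of intersections of a finite affine open cover of a scheme $Y$. We get an affine scheme $\tilde Y$ and a weak equivalence $\tilde Y\to Y$. It is acyclic, because open covers, closed covers and projections from affine spaces are stable under base change.

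For a general diagram, choose such a map $\tilde X_l\to X_l$ for each $l$. Replace $X_i$ by the fibre product over $X_i$ of the schemes $X_i\times_{X_l}\tilde X_l$ for $l\ge i$. This is functorial in $i$ and acyclic over $X_i$. It is affine, because it is closed in $\prod_{l\ge i}\tilde X_l$. We are now in the first case.
\end{proof}

\begin{lemma}\label{lem:roof}
One can join each $A\in\cG$ by a chain of weak equivalences to an affine scheme $Z_A$, with $Z_A=A$ if $A$ is an affine scheme, so that the following holds. For each map $A\to A'$, the induced map $[Z_A]\to[Z_{A'}]$ is represented by maps of affine schemes $Z_A\leftarrow Z\to Z_{A'}$, the first of which is a weak equivalence.
\end{lemma}

\begin{proof}
Represent $|I,X|$ by the simplicial presheaf which sends $T$ to the nerve of the opposite of the poset $\{(i,x)\mid x\in X_i(T)\}$. This is a finite cell complex for the projective model structure. By Yoneda's lemma, maps between these simplicial presheaves are the same as maps of diagrams. The barycentric subdivision is again of this form: its diagram is $\sigma\mapsto X_{\min\sigma}$, on the poset of nonempty chains of $I$ under reverse inclusion.

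Kan's functor $\mathrm{Ex}^\infty$ \cite[III.4]{GJ}, applied sectionwise, is a fibrant replacement. Hence every map $|I,X|\to|J,Y|$ in $\cG$ is represented by a map of diagrams from an iterated subdivision of $(I,X)$ to $(J,Y)$. The homotopy pushout of two maps of diagrams $(I,X)\to(J_a,Y_a)$, $a=1,2$, is given by a diagram on $I\sqcup J_1\sqcup J_2$, where $i<j\in J_a$ if $u_a(i)\le j$. It follows that every $A\in\cG$ is the homotopy colimit of a diagram $D_A$. Choose a model of $D_A$, and let $Z_A$ be its colimit. For an affine scheme make the trivial choices.

A map $A\to A'$ is represented by $D_A\leftarrow D\to D_{A'}$, with $D$ a subdivision of $D_A$. Pull the two chosen models back to $D$, form their fibre product over $D$, and take a model of the result. This is a model of $D$ which maps to both chosen models. Its colimit is the required $Z$.
\end{proof}

Finite presheaves are compact, so $\cF(S)$ is the Spanier--Whitehead category of pointed objects of $\cG$. That is, every object has the form $\Sigma^{-n}\Sigma^\infty A$ with $n\ge0$, and every map comes from a map of pointed presheaves after suspending enough times. Here $\Sigma^\infty A$ is the cone of $[S]\to[A]$. By lemma \ref{lem:roof}, this map is isomorphic in $\cE(S)$ to a map of affine schemes. We can make that map a closed immersion by multiplying its target by an affine space. Thus:

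\begin{cor}\label{cor:pair}
Every object of $\cE(S)$ is isomorphic to $\Sigma^{-n}[X,Y]$, with $X$ affine, $Y$ closed and $n\ge0$.
\end{cor}

\begin{prop}\label{prop:lift}
On admissible objects of $\cE(S)$, the functor $\cH^0B$ lifts to a contravariant functor $\tilde h$ with values in $\M(S)$. For an admissible pair, $\tilde h(\Sigma^{-n}[X,Y])\cong h^n_S(X,Y)$ compatibly with $R_B$.
\end{prop}

\begin{proof}
Since $R_B$ is faithful, it is enough to lift the objects in such a way that all the induced maps are motivic. If $A\in\cG$ and $[A]$ is admissible, lift $H^n(A)=\cH^nB[A]$ to $h^n(A)=h^n_S(Z_A,\emptyset)$. Maps between such objects induce motivic maps by lemma \ref{lem:roof}. Note that the intermediate scheme $Z$ is admissible, being weakly equivalent to $Z_A$.

We claim that the boundary map
$$\partial:H^n(A)\to H^{n+1}(S\sqcup^h_AS)$$
of the homotopy pushout is motivic. Choose an acyclic map $\tilde S\to S$ with $\tilde S$ affine. By naturality, we can replace $A$ by $Z=Z_A\times_S\tilde S$, which is closed in some $C=\tilde S\times\Af^N$. Let $W=C\cup_ZC$. Then $C\sqcup^h_ZC$ maps by weak equivalences to both $W$ and $S\sqcup^h_ZS$. This identifies $\partial$, up to sign, with
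$$H^n_S(Z)\to H^{n+1}_S(C,Z)\xleftarrow{\ \sim\ }H^{n+1}_S(W,C)\to H^{n+1}_S(W).$$
All of these pairs are admissible, and all of the arrows come from edges. This proves the claim.

For pointed $A$, put $\tilde h(\Sigma^{-n}\Sigma^\infty A)=\ker[h^n(A)\to h^n(S)]$. By the claim, suspension isomorphisms are motivic. So all maps between admissible objects of $\cF(S)$ induce motivic maps. A map in $\cE(S)$ is a fraction whose denominator has null cone. The intermediate object is therefore admissible, and the denominator induces an isomorphism. This defines $\tilde h$.

Finally, let $(X,Y)$ be an admissible pair. We have two lifts of $H^n_S(X,Y)$, and maps of admissible pairs are motivic for both. So to compare them, we can pull the pair back along an acyclic map, and assume that $X$ is affine and maps to $\tilde S$. Embed $Y$ in $C=\tilde S\times\Af^N$, and put $W=X\cup_YC$. Since $[X,Y]\cong[W,C]$, we can replace the pair by $(W,C)$. The composite $[C]\to[W]\to[S]$ is invertible, so $W$ is admissible and $H^n_S(W,C)\to H^n_S(W)$ is injective. The two lifts of $H^n_S(W)$ agree by construction, and we conclude by lemma \ref{lem:formal}(1).
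\end{proof}

Let $\cN(S)$ be the N${}^+$ construction for $\cH^0B:\cT(S)\to\Cons(S)$, where the homotopy category of $\cT(S)$ is viewed as a quiver. Write $h^0:\cT(S)\to\cN(S)$ for the canonical functor, and put $h^qK=h^0(K[q])$. It is cohomological because $\cH^0B$ is. By lemma \ref{lem:formal}(2), $f^*$ induces an exact functor on $\cN$. So does
\begin{equation}\label{eq:L}
LK=\cone(\gamma_+\gamma^*K\to K),
\end{equation}
where $\gamma:\Gm\times S\to S$ is the projection and the map is restriction to the unit section.

\begin{thm}\label{thm:compare}
There is an equivalence $\M(S)\simeq\cN(S)$, compatible with $R_B$ and $f^*$, under which $\LL$ corresponds to $L$.
\end{thm}

\begin{proof}
The representation $(X,Y,n)\mapsto h^0(\rho\Sigma^{-n}[X,Y])$ gives a functor $\alpha:\M(S)\to\cN(S)$. The restriction of $\tilde h$ to $\cP(S)$ gives a functor $\beta$ in the other direction. Both lift the identity of $\Cons(S)$, so by lemma \ref{lem:formal}(3) it is enough to check that they are inverse on vertices.

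If $A=\Sigma^{-n}[X,Y]$ comes from an admissible pair, then $A\to\rho A$ is a map of admissible objects. Hence $\tilde h(\rho A)\cong\tilde h(A)\cong h^n_S(X,Y)$, and $\beta\alpha\cong\id$. By corollary \ref{cor:pair}, any $P\in\cP(S)$ is isomorphic to such an $A$. Then $\alpha\tilde h(P)\cong\alpha h^n_S(X,Y)\cong h^0P$, so $\alpha\beta\cong\id$.

The remaining compatibilities are also checked on vertices. There $f^*$ and $\LL$ are given by pullback and by the product with $(\Gm,1)$, that is by $f^*A$ and $\lambda A=\Sigma^{-1}\cone(A\to\gamma_\sharp\gamma^*A)$. The maps $f^*A\to f^*\rho A$ and $\lambda A\to\rho\lambda\rho A=L\rho A$ in $\cE$ have admissible source and target, and $B$ inverts them. So $\tilde h$ inverts them too.
\end{proof}

From now on we identify the two categories. Let $\cN(S,\Sigma)$ be the N${}^+$ construction on the full subcategory of objects $K\in\cT(S)$ with all $\cH^qBK\in\Cons(S,\Sigma)$. Then $\M(S)$ is the filtered $2$-colimit of the $\cN(S,\Sigma)$.

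\section{Effacement}\label{sec:efface}

An \emph{operation} from $X$ to $Y$ consists of an exact functor $F:\cT(X)\to\cT(Y)$, an $R$-linear exact functor $F:D(X)\to D(Y)$, and an equivalence $BF\simeq FB$. Operations form a stable $\infty$-category, namely a fibre product of functor categories, and they can be composed. By corollary \ref{cor:T}, $f^*$ and $f_+$ are operations, the second acting on $D(X)$ as $\R f_*$. Their units and counits are morphisms of operations. So a construction on sheaves which uses only these and finite colimits defines an operation.

Let $W$ be an irreducible variety. An \emph{enlargement} $(U,I)$ of $W$ consists of a dense open set $u:U\to W$ and a morphism of operations $u^*\to I$ with the following property: for every local system $G$ on $W$, the complex $IG$ is a local system and $G|_U\to IG$ is injective. It \emph{effaces} a morphism $g:W\to S$ if the map
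$$R^qg_*G\to R^q(gu)_*IG$$
is zero for all $q>0$ and all local systems $G$. Restriction to a dense open set is an enlargement. An enlargement $(U,I)$ can be composed with an enlargement of $U$. The composite effaces $g$ if the first effaces $g$ or the second effaces $g|_U$.

Let $p:W\to V$ be a surjection of irreducible varieties, and let $T\subset W$ be closed. Call $(p,T)$ \emph{elementary} in either of the following cases:
\begin{itemize}
\item $p$ is finite \'etale and $T=W$;
\item $W=\Af^1_V-Z$, where $Z$ and $T\neq\emptyset$ are finite \'etale over $V$.
\end{itemize}
Put $\theta G=(p|_T)_*(G|_T)$. The next construction is a variant of one in \cite{N}.

\begin{lemma}\label{lem:nori}
Let $(p,T)$ be elementary, and let $(V',I')$ be an enlargement of $V$. There is an enlargement $(p^{-1}V',I)$ of $W$ with a commutative square over $p^{-1}V'$
\begin{equation}\label{eq:push}
\xymatrix{
p^*\R p_*G\ar[r]\ar[d] & p^*\theta G\ar[r] & p^*I'\theta G\ar[d]\\
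G\ar[rr] & & IG.
}
\end{equation}
If $I'$ effaces $g:V\to S$, then $I$ effaces $gp$.
\end{lemma}

\begin{proof}
Define the operation $I$ as the pushout. Let $G$ be a local system. The cone of $\R p_*G\to\theta G$ is zero in the first case. In the second, $(W,T)\to V$ is a topological fibre bundle, and each fibre $W_v$ is homotopy equivalent to a connected graph with vertex set $T_v$. So the cone is a local system in degree zero, with stalks $H^1(W_v,T_v;G)$. The cone of $\theta G\to I'\theta G$ is also a local system. Hence so is the cone of the top row of \eqref{eq:push}, which is the cone of $G\to IG$. Therefore $I$ is an enlargement.

By adjunction, $\R p_*G\to\R p_*IG$ factors over $V'$ through $\theta G\to I'\theta G$. So the map on $R^q(gp)_*G$ factors through $R^qg_*\theta G\to R^q(g|_{V'})_*I'\theta G$. This gives the last assertion.
\end{proof}

The key point is that the same construction kills higher direct images along the boundary.

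\begin{lemma}\label{lem:open}
The inclusion $j:W\to\Af^d$ of a nonempty open set is effaced by an enlargement.
\end{lemma}

\begin{proof}
We can assume that $d>0$. After shrinking $W$ and changing coordinates, $W$ is the complement of $Z=\{a=0\}$, where $a$ is monic of positive degree in the last variable $x$. Let $\pi:\Af^d\to\Af^{d-1}$ forget $x$. Both $Z$ and $\bar T=\{a=1\}\subset W$ are finite over $\Af^{d-1}$. With their reduced structures, they are \'etale over a dense open set $V$. Let $U=W\cap\pi^{-1}V$, with inclusion $j':U\to\Af^d$. Then $(U\to V,\bar T\cap U)$ is elementary. Let $I$ be restriction to $U$, followed by the enlargement which lemma \ref{lem:nori} attaches to the trivial enlargement of $V$.

Let $G$ be a local system on $W$, and put $F=\R j_*G$. By \eqref{eq:push} and adjunction for $j'$, the composite
$$\pi^*\R\pi_*F\to F\to\R j'_*IG$$
factors through $\pi^*\pi_*(G|_{\bar T})$, which is concentrated in degree zero. So it is enough to prove that $\pi^*R^q\pi_*F\to\cH^qF$ is onto for $q>0$.

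The complex $\tau_{>0}F$ is supported on $Z$, which is finite over $\Af^{d-1}$. Hence $R^q\pi_*\tau_{>0}F=\pi_*\cH^qF$, and $\pi^*\pi_*\cH^qF\to\cH^qF$ is onto. In view of the exact sequence
$$R^q\pi_*F\to R^q\pi_*\tau_{>0}F\to R^{q+1}\pi_*(j_*G),$$
it remains to show that $R^m\pi_*(j_*G)=0$ for $m\ge2$. Over a bounded open subset of $\C^{d-1}$, the set $Z$ lies in $\{|x|<r\}$ for some $r$. Since $j_*G$ is locally constant on $\{|x|\ge r\}$, restricting it to $\{|x|\le r\}$ does not change $\R\pi_*$. By proper base change, a stalk of $R^m\pi_*(j_*G)$ is then $H^m$ of a closed disc, with coefficients in a sheaf which is locally constant off finitely many interior points. This can be computed on a tree through those points, so it vanishes for $m\ge2$.
\end{proof}

\begin{prop}\label{prop:generic}
Every morphism $g:W\to S$, with $W$ irreducible, is effaced by an enlargement.
\end{prop}

\begin{proof}
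We are free to shrink $W$. By composing enlargements, we can treat the members of a finite affine open cover of $S$ one at a time. So assume that $S$ is affine. Direct image by a finite map is exact and faithful. We can therefore replace $S$ by the closure of $g(W)$, and then by a Noether normalization. Thus $S=\Af^d$ and $g$ is dominant.

Suppose that $W$ is open in $\Af^{d+m}$ and $g$ is the projection. If $m=0$, use lemma \ref{lem:open}. If $m>0$, then after shrinking $W$, its projection onto an open subset of $\Af^{d+m-1}$ is elementary, with $T$ a constant section. So we conclude by lemma \ref{lem:nori} and induction on $m$. In general, a transcendence basis makes a dense open subset of $W$ finite \'etale over an open subset of some $\Af^{d+m}$. Apply lemma \ref{lem:nori} once more.
\end{proof}

We now assemble these generic constructions in the manner of the Godement resolution.

\begin{prop}\label{prop:godement}
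Let $f:X\to S$ be a morphism and $\Sigma$ a partition of $X$. There is a sequence of operations $\id\to E_0\to E_1\to\cdots$ from $X$ to $X$ such that, for all $G\in\Cons(X,\Sigma)$:
\begin{enumerate}
\item $E_nG\in D^{\ge0}(X)$, and $G\to\cH^0E_nG$ is injective;
\item for $q>0$, the transition maps of the systems $\cH^qE_nG$ and $\cH^q\R f_*E_nG$ are zero.
\end{enumerate}
\end{prop}

\begin{proof}
Refine $\Sigma$ so that its parts are irreducible. For a part $w:W\to X$, define enlargements $(U_n,I_n)$ of $W$, starting from the trivial one. Let $u_n:U_n\to X$ be the inclusion. By proposition \ref{prop:generic}, applied twice, some enlargement of $U_n$ effaces both $u_n$ and $fu_n$. Let $(U_{n+1},I_{n+1})$ be its composite with $(U_n,I_n)$. Put
$$E_n=\bigoplus_{W\in\Sigma}(u_n)_+I_nw^*.$$
Then (2) holds by construction, and $E_nG\in D^{\ge0}$. For $x\in W(\C)$, the map $G_x\to(u_{n*}I_nw^*G)_x$ is injective, because $w^*G$ is locally constant, $U_n(\C)$ is dense in $W(\C)$, and $G|_{U_n}\to I_nw^*G$ is injective.
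\end{proof}

Extend the $\delta$-functor $R^qf_*$ termwise to $\Ind\Cons(X)$. For $G\in\Cons(X,\Sigma)$, let $EG$ be the ind-object $(\cH^0E_nG)_n$. It contains $G$.

\begin{cor}\label{cor:E}
The functors $E$ and $f_*E$ are exact, and $R^qf_*E=0$ for $q>0$. They have exact lifts
$$\bar E:\cN(X,\Sigma)\to\Ind\M(X),\qquad\bar E':\cN(X,\Sigma)\to\Ind\M(S).$$
The evident maps of ind-sheaves lift to morphisms
$$M\to\bar EM,\qquad f^*\bar E'M\to\bar EM,\qquad N\to\bar E'f^*N.$$
Here $M\in\cN(X,\Sigma)$, and $N\in\cN(S,\Sigma_0)$ for any $\Sigma_0$ such that $\Sigma$ refines $f^{-1}\Sigma_0$.
\end{cor}

\begin{proof}
The ind-objects $(\cH^qE_nG)_n$ and $(\cH^q\R f_*E_nG)_n$ vanish for $q\ne0$. The first sentence follows from the long exact sequence and the hypercohomology spectral sequence. If $K\in\cT(X)$ and $BK$ is $\Sigma$-constructible, then truncating $BK$ gives natural isomorphisms
$$R_B(h^0E_nK)_n\cong E\cH^0BK,\qquad R_B(h^0f_+E_nK)_n\cong f_*E\cH^0BK.$$
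So the lifts exist by lemma \ref{lem:formal}(2),(4). On vertices, the three maps are induced by the morphisms of operations $\id\to E_n$, $f^*f_+E_n\to E_n$ and $\id\to f_+E_nf^*$. Now apply lemma \ref{lem:formal}(3).
\end{proof}

\section{Direct images and the Leray spectral sequence}

Recall that $\cM(S)$ is the $2$-colimit of the sequence $\M(S)\xrightarrow{\LL}\M(S)\xrightarrow{\LL}\cdots$. Let $\cA$ stand for either $\M$ or $\cM$. Betti realization extends to a conservative $t$-exact functor $R_B:D^b\cA(S)\to D(S)$, which commutes with inverse images. We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $R$ be a commutative noetherian ring, and let $f:X\to S$ be any morphism of $k$-varieties.
\begin{enumerate}
\item The functor $f^*:D^b\cA(S)\to D^b\cA(X)$ has a right adjoint $\R f_*$, and the canonical map $R_B\R f_*\to\R f_*R_B$ is an isomorphism. The functor $\R f_*$ commutes with $\LL$ and with $\M\to\cM$.
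\item The functors $R^qf_*=\cH^q\R f_*:\cA(X)\to\cA(S)$ form an effaceable, hence universal, $\delta$-functor. The functor $f_*=R^0f_*$ is right adjoint to $f^*$.
\item If $(X\to S,Y)$ is an admissible pair, then $R^qf_*h^0_X(X,Y)\cong h^q_S(X,Y)$, compatibly with $R_B$.
\item For any $g:S\to T$ and $M\in\cA(X)$, there is a spectral sequence
$$E_2^{pq}=R^pg_*R^qf_*M\Rightarrow R^{p+q}(gf)_*M$$
in $\cA(T)$, natural in $M$, whose Betti realization is the Leray spectral sequence of $R_BM$.
\end{enumerate}
\end{thm}

We begin with degree zero. The functor $f^*$ extends to an exact functor of Grothendieck categories $\Ind\M(S)\to\Ind\M(X)$. This has a right adjoint $f_*$ which commutes with filtered colimits. Adjunction gives a map of ind-sheaves
$$c_M:R_Bf_*M\to f_*R_BM.$$

\begin{lemma}\label{lem:zero}
The map $c_M$ is an isomorphism for all $M\in\Ind\M(X)$. If $M$ is injective, then $R^qf_*R_BM=0$ for $q>0$.
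\end{lemma}

\begin{proof}
We first show that $c_M$ is always a monomorphism. We can assume that $M\in\M(X)$. Then $f_*M$ is the filtered colimit of the objects $N\in\M(S)$ equipped with a map $a:f^*N\to M$. Given one of these, choose $\Sigma_0$ and $\Sigma$ so that $N$ comes from $\cN(S,\Sigma_0)$, and $M$ and $a$ come from $\cN(X,\Sigma)$. Let $N_0$ be the kernel of
$$N\to\bar E'f^*N\xrightarrow{\bar E'a}\bar E'M.$$
The realization of this map is $R_BN\to f_*R_BM\subset f_*ER_BM$. So $R_BN_0$ is the kernel of $R_BN\to f_*R_BM$. By faithfulness, $a$ vanishes on $f^*N_0$. Hence $N_0$ maps to zero in $f_*M$. Passing to the colimit gives $\ker c_M=0$.

Next let $M$ come from $\cN(X,\Sigma)$, and put $Q=\bar EM/M$. The map $f^*\bar E'M\to\bar EM$ yields a section of $c_{\bar EM}$, so $c_{\bar EM}$ is an isomorphism. Apply the left exact functors $R_Bf_*$ and $f_*R_B$ to $0\to M\to\bar EM\to Q$. Since $c_Q$ is a monomorphism, $c_M$ is an isomorphism. The general case follows by taking colimits.

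If $M$ is injective, any map $M_0\to M$ with $M_0\in\M(X)$ extends to $\bar EM_0$, for a suitable $\Sigma$. It therefore induces zero on $R^qf_*R_B$ for $q>0$. Since $M$ is the filtered colimit of these $M_0$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
First take $\cA=\M$. Let $\R f_*$ be the right derived functor of $f_*$ on $D^+\Ind\M(X)$. It is right adjoint to $f^*$. By lemma \ref{lem:zero}, the realization of an injective resolution is an acyclic resolution. So $c$ extends to an isomorphism of $\delta$-functors
\begin{equation}\label{eq:delta}
R_BR^qf_*\cong R^qf_*R_B.
\end{equation}
By lemma \ref{lem:formal}(4), for $M\in\M(X)$ the objects $R^qf_*M$ lie in $\M(S)$, and they vanish for large $q$. For any abelian category $N$, the category $D^bN$ is the full subcategory of $D^b\Ind N$ of complexes with cohomology in $N$ \cite[thm 15.3.1]{KS}. So $\R f_*$ restricts to the required adjoint.

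Embed $M\in\M(X)$ in an injective ind-object $\varinjlim M_a$. For large $a$, we get a monomorphism $M\to M_a$ which induces zero on $R^qf_*R_B$, and hence on $R^qf_*$, for all $q>0$. This proves (2). The canonical map $R_B\R f_*\to\R f_*R_B$ induces a morphism of $\delta$-functors which is $c$ in degree zero. By universality it is \eqref{eq:delta}. So it is an isomorphism on the heart, and therefore on all of $D^b\M(X)$.

For (3), we prove a stronger statement. Let $K\in\cT(X)$ have $BK\in D^{\ge0}$. We claim that the edge map
$$e^q_K:R^qf_*\cH^0BK\to\cH^q\R f_*BK$$
comes from a morphism $R^qf_*h^0K\to h^qf_+K$. For $q=0$ it is an isomorphism. Its inverse is motivic, since it is adjoint to $h^0$ of the counit $f^*f_+K\to K$.

For $q>0$, choose $\Sigma$ such that $BK$ is $\Sigma$-constructible, and form a triangle $K\to E_nK\to K'$. By proposition \ref{prop:godement}(1), all three realizations lie in $D^{\ge0}$, and there is an exact sequence
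$$0\to h^0K\to h^0E_nK\to Q\to0,\qquad Q\subset h^0K'.$$
For large $n$, the first map induces zero on $R^qf_*$, by corollary \ref{cor:E}. So the connecting map $\delta:R^{q-1}f_*Q\to R^qf_*h^0K$ is an epimorphism. The map $e^q_K\circ R_B\delta$ is the realization of
$$R^{q-1}f_*Q\to R^{q-1}f_*h^0K'\to h^{q-1}f_+K'\to h^qf_+K,$$
where the middle arrow exists by induction on $q$. The claim follows from lemma \ref{lem:formal}(1). Now take $K=[X,Y]\in\cT(X)$. Then $BK$ is a sheaf, so $e^q_K$ is an isomorphism. By theorem \ref{thm:compare}, $h^0K=h^0_X(X,Y)$ and $h^qf_+K=h^q_S(X,Y)$. This proves (3).

The isomorphism $f^*\LL\cong\LL f^*$ gives, by adjunction, a map $\LL\R f_*\to\R f_*\LL$. Its realization is an isomorphism, because $R_B\LL\cong R_B$ compatibly with $f^*$. So it is an isomorphism. The adjunction therefore passes to the colimit along $\LL$, which is $D^b\cM$. This completes the proof of (1)--(3) for both choices of $\cA$.

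Finally, $\R(gf)_*\cong\R g_*\R f_*$ by uniqueness of adjoints. The spectral sequence in (4) is that of the finite tower $\R g_*\tau_{\le q}\R f_*M$. By (1) and $t$-exactness, $R_B$ takes this tower to the one which defines the Leray spectral sequence.
\end{proof}

By part (3), we can extend the notation $h^q_S(X,Y)=R^qf_*h^0_X(X,Y)\in\M(S)$ to all pairs. Over $\Spec k$ we omit the subscript.

\begin{cor}
Let $X\to S$ be any morphism of $k$-varieties, $Y\subset X$ any closed subvariety, and $a:S\to\Spec k$ the structure map. Then the Leray spectral sequence of $(X,Y)\to S$ is the realization of a spectral sequence of effective Nori motives
$$E_2^{pq}=R^pa_*h^q_S(X,Y)\Rightarrow h^{p+q}(X,Y).$$
\end{cor}

\begin{rmk}
For quasiprojective $S$, the $\delta$-functor $h^p$ of \cite[thm 7.1]{A3} is $R^pa_*$. Indeed, by its construction, $h^0(M)$ is the subobject of $(at)_*t^*M$ with realization $H^0(S,R_BM)$, where $t:T_0\to S$ is the zero dimensional term of a cellular chain. The same is true of $a_*M$, so $h^0\cong a_*$. Universality extends this to a morphism $R^pa_*\to h^p$, which is an isomorphism after realization.
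\end{rmk}

The construction in \cite{A2} includes a step which forces Zariski descent. No such step is needed for $\M$ or $\cM$.

\begin{cor}\label{cor:descent}
Let $f:X\to S$ be surjective and $M,N\in\cA(S)$. A map $R_BM\to R_BN$ is motivic if and only if its pullback to $X$ is. Furthermore, $\cA(-)$ is a stack for the \'etale topology.
\end{cor}

\begin{proof}
The unit $N\to f_*f^*N$ is a monomorphism, since its realization is. So the first statement follows from lemma \ref{lem:formal}(1). Suppose that $f$ is also \'etale, and that $M'\in\cA(X)$ has a descent datum. Let $M$ be the equalizer of the two resulting maps from $f_*M'$ to the direct image of its pullback to $X\times_SX$. Then $f^*M\to M'$ is an isomorphism of descent data, by descent for sheaves.
\end{proof}

\section{Compact supports}

The remaining two operations can be deduced from theorem \ref{thm:main}. The only place where $\LL$ must be inverted is in $f^!$ for maps with positive dimensional fibres.

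\begin{thm}\label{thm:four}
Let $f:X\to S$ be a morphism of $k$-varieties.
\begin{enumerate}
\item There is a functor $\R f_!:D^b\cA(X)\to D^b\cA(S)$, compatible with composition, base change and $R_B$. It equals $\R f_*$ when $f$ is proper, and it is left adjoint to $f^*$ when $f$ is an open immersion.
\item If $f$ is quasi-finite, or if $\cA=\cM$, then $\R f_!$ has a right adjoint $f^!$ which commutes with $R_B$.
\item For $\cA=\M$ and $R=\Q$, the conclusion of (2) fails for $\Af^1\to\Spec k$.
\end{enumerate}
\end{thm}

\begin{proof}
For an open immersion $j$ with closed complement $i$, put $j_!M=\ker[j_*M\to i_*i^*j_*M]$. This lifts extension by zero. The natural maps
$$j^*j_!M\to M,\qquad\ker[N\to i_*i^*N]\to j_!j^*N$$
are isomorphisms. Their inverses give a unit and a counit for $(j_!,j^*)$, and the triangle identities hold by faithfulness. For a compactification $f=\bar fj$, put $\R f_!=\R\bar f_*j_!$. As in \cite[exp XVII, \S\S3, 5]{SGA4}, assertion (1) reduces to the invertibility of the base change maps for proper direct images and for $j_!$, and of the maps exchanging these two functors. All of them are built from units and counits, and their realizations are invertible.

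For (2), consider the objects $N\in D^b\cA(S)$ such that $\Map(\R f_!(-),N)$ is represented by an object $f^!N$ for which the canonical map $R_Bf^!N\to f^!R_BN$ is invertible. They form a stable subcategory. By base change, this contains the image of $\R u_*$ whenever the conclusion of (2) holds for the pullback of $f$ along $u:W\to S$. If $f$ is quasi-finite, filter $S$ by closed subsets so that the reduced pullback of $f$ to each successive difference $W$ is finite \'etale. The images of the $\R u_*$ generate $D^b\cA(S)$, so we can assume that $f$ is finite \'etale. The unit and counit which make $f^*$ right adjoint to $f_*$ on sheaves are motivic when $f$ is a split cover. So they are motivic in general, by corollary \ref{cor:descent}. This settles the quasi-finite case.

Let $p:\Af^1_S\to S$ be the projection, $s$ the zero section, and $\gamma$ as in \eqref{eq:L}. The map $L[-1]\to\gamma_+\gamma^*$ is adjoint to a morphism of operations $\gamma^*L[-1]\to\gamma^*$, whose cone takes sheaves to sheaves. By lemma \ref{lem:formal}, this cone induces an extension of the exact functor $\gamma^*\LL$ by $\gamma^*$ on $\M(S)$. This commutes with $\LL$, by the same lemma, and so passes to $\cM(S)$. We get a natural map $M\oplus\LL M[-1]\to\R\gamma_*\gamma^*M$, which is invertible because its realization is. Using the triangle $s^!p^*\to\R p_*p^*\to\R\gamma_*\gamma^*$ and the counit for $s$, we obtain isomorphisms
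\begin{equation}\label{eq:thom}
\LL[-2]\cong s^!p^*\cong\R p_!p^*.
\end{equation}

Now let $\cA=\cM$, and put $p^!=p^*\LL^{-1}[2]$. Then \eqref{eq:thom} gives an isomorphism $\epsilon:\R p_!p^!\to\id$. Let $q_1,q_2$ be the projections of $\Af^1_S\times_S\Af^1_S$, and $d$ the diagonal. A translation identifies $(q_1,d)$ with the pair $(p,s)$ over the base $\Af^1_S$. So there is a map
$$\LL[-2]\cong d^!q_1^*=\R q_{2!}d_*d^!q_1^*\to\R q_{2!}q_1^*\cong p^*\R p_!,$$
that is, a map $\eta:\id\to p^!\R p_!$. Up to isomorphisms of its source and target, $R_B\eta$ is the unit of Verdier duality for $p$, whose counit is invertible. Hence $\R p_!\eta$ and $\eta p^!$ are invertible. Both triangle composites are thus isomorphisms, and so $\epsilon$ is the counit of an adjunction compatible with $R_B$.

If $X$ is affine, then $f$ is a closed immersion followed by projections of this kind, so (2) holds. In general, $\R f_!$ is a finite colimit of functors $\R(fu)_!u^*$, where $u$ runs over the intersections of a finite affine open cover of $X$. The corresponding limit of the functors $\R u_*(fu)^!$ is the required adjoint.

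For (3), suppose that $p^!$ exists for $p:\Af^1\to\Spec k$, and let $\mathbf 1$ be the motive of a point. Then $p^!\mathbf 1=N[2]$ with $R_BN$ constant, so $N\cong p^*p_*N$. By \eqref{eq:thom}, $\mathbf 1\cong s^!p^!\mathbf 1\cong\LL p_*N$. This is impossible, because the Hodge realization of an effective motive has nonnegative weights.
\end{proof}

\begin{cor}
Suppose that $R$ is a field. For any $f:X\to S$ and $M\in D^b\M(X)$, the perverse Leray spectral sequence
$$H^p(S,{}^{\mathfrak p}\cH^q\R f_*R_BM)\Rightarrow H^{p+q}(X,R_BM)$$
is the realization of a spectral sequence in $\M(k)$.
\end{cor}

\begin{proof}
Stratify $S$ by smooth equidimensional subvarieties, so that all perverse truncations of $R_B\R f_*M$ have locally constant $*$- and $!$-restrictions to the strata. By theorems \ref{thm:main} and \ref{thm:four}, the categories $D^b\M$ satisfy the gluing axioms of \cite[1.4.3]{BBD}. Glue the standard $t$-structures on the strata, shifted by their dimensions \cite[1.4.10]{BBD}. The resulting truncations of $\R f_*M$ realize to the perverse truncations. Now apply the direct image to $\Spec k$ to this tower.
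\end{proof}

\end{document}
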